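\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bF}{\mathbf F}
\newcommand{\cD}{\mathcal D}
\newcommand{\ha}{\hat\alpha}
\newcommand{\PP}[1]{{\rm P}_{\rm #1}}

\title{Quantum Painlev\'e--Calogero Correspondence\\ for Many Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum Painlev\'e--Calogero correspondence of Zabrodin and Zotov is extended to any number of particles with an arbitrary coupling constant, for all six Painlev\'e equations. Each classical $n$-particle system is the compatibility condition of a linear problem with $n$ spectral parameters. An explicit combination of the components of its solution satisfies the non-stationary $n$-particle Schr\"odinger equation. In the elliptic case the correspondence is proved for every root system and every positive rational Planck constant. For generic couplings, rationality cannot be dropped.
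\end{abstract}

\tableofcontents

\section{Introduction}

Each of the Painlev\'e equations $\PP{I}$--$\PP{VI}$ can be written as Newton's equation $\ddot u=-\p_uV(u,t)$. This is the Painlev\'e--Calogero correspondence \cite{Manin,LO,T01}. Takasaki \cite{T01} extended the six equations to systems of $n$ interacting particles, which are non-autonomous Inozemtsev models. Bertola, Cafasso and Rubtsov \cite{BCR} showed that all these systems are isomonodromic.

For one particle, the linear problem also contains the quantization of the equation. An earlier form of this fact is due to Suleimanov \cite{Sul}.

\begin{theorem}[Zabrodin and Zotov \cite{ZZ}]\label{th1}
Each Painlev\'e equation $\ddot u=-\p_uV$ has a $2\times2$ linear problem with a spectral parameter $x$ such that $\Psi=\exp\bigl(\int^t(\frac12\dot u^2+V(u,t'))dt'\bigr)\psi_1$ solves $\p_t\Psi=(\frac12\p_x^2+\tilde V(x,t))\Psi$. Here $\tilde V=V$ for $\PP{I}$--$\PP{III}$. For $\PP{IV}$, $\PP{V}$, $\PP{VI}$ the standard parameters in $\tilde V$ are shifted by $(0,\frac12)$, $(-\frac18,\frac18,0,0)$ and $(-\frac18,\frac18,-\frac18,\frac18)$ respectively.
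\end{theorem}

The problem of extending Theorem~\ref{th1} to $n>1$ was posed in \cite{BCR}, and this paper solves it. For $z\in\mathbb C^n$ and $\sigma=0,1$ put
\begin{equation}\label{pot}
V_\sigma(z,t)=\sum_{i}\Omega_\sigma(z_i,t)-g(g-\sigma)\sum_{i<j}\varpi(z_i,z_j),
\end{equation}
where $g$ is any complex number and $\Omega_\sigma$, $\varpi$ are given in the table.

\begin{center}\small
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|c|c|c|}
\hline
 & $\Omega_\sigma(z,t)$ & $\varpi(z,z')$\\ \hline
$\PP{I}$ & $-\frac12z^3-\frac14tz$ & $(z-z')^{-2}$\\ \hline
$\PP{II}$ & $-\frac12(z^2+\frac t2)^2+cz$ & $(z-z')^{-2}$\\ \hline
$\PP{III}$ & $e^t(c_1e^{2z}+c_2e^{-2z})+e^{2t}(c_3e^{4z}+c_4e^{-4z})$ & $\sinh^{-2}(z-z')$\\ \hline
$\PP{IV}$ & $-\frac{z^6}8-\frac{tz^4}2-\frac12(t^2+g_0-2g_0^\vee+\frac\sigma2)z^2-\frac{g_0(g_0-\sigma)}{2z^2}-g_0t$ & $\sum_\pm(z\pm z')^{-2}$\\ \hline
$\PP{V}$ & $\frac{g_1(g_1-\sigma)}{2\cosh^2z}-\frac{g_0(g_0-\sigma)}{2\sinh^2z}+c(g_0^\vee-g_1^\vee)e^{2t}\cosh2z-\frac{c^2}4e^{4t}\cosh4z$ & $\sum_\pm\sinh^{-2}(z\pm z')$\\ \hline
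$\PP{VI}$ & $-\frac12\sum_{r=0}^3g_r(g_r-\sigma\iota_r)\wp(z+\omega_r)$ & $\sum_\pm\wp(z\pm z')$\\ \hline
\end{tabular}
\end{center}

\noindent
The function $\wp$ has periods $1$ and $\tau=2\pi it$. The half-periods are $\omega_r=\frac12(j_r+l_r\tau)$ with $(j_r,l_r)=(0,0),(1,0),(1,1),(0,1)$, and $\iota_r=(-1)^{j_rl_r}$. The constants are arbitrary, subject to
\begin{equation}\label{dual}
g_0^\vee+g_1^\vee=g_0+g_1\quad(\PP{V}),\qquad
g_r^\vee=\frac12\sum_{r'}\chi_{rr'}g_{r'},\quad \chi_{rr'}=(-1)^{j_rl_{r'}+j_{r'}l_r}\quad(\PP{VI}).
\end{equation}
The matrix $\frac12\chi$ is an orthogonal involution. A superscript $\vee$ on a function means that $g_r$ and $g_r^\vee$ are exchanged. For $\PP{I}$--$\PP{III}$ it has no effect. Takasaki's systems are
\begin{equation}\label{newton}
\ddot u=-\nabla V_0(u,t).
\end{equation}
Both $V_0$ and $V_1^\vee$ take all values of the Painlev\'e parameters, with the usual convention $\delta\neq0$ for $\PP{V}$.

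\begin{theorem}\label{th2}
For each of the six systems, every $n\ge1$ and all values of the constants there is an explicit linear problem
\begin{equation}\label{lin}
\p_{x_i}\psi=\bU_i(x,t,u,\dot u)\,\psi\quad(i=1,\dots,n),\qquad \p_t\psi=\bV(x,t,u)\,\psi
\end{equation}
for a vector $\psi=(\psi_w)$, indexed by the $2^nn!$ signed permutations, with the following properties.
\begin{itemize}
\item[1)] It is compatible if and only if $u(t)$ satisfies \eqref{newton}.
\item[2)] For $\PP{I}$--$\PP{III}$ let $\ell_w=1$ if $w\in S_n$ and $\ell_w=0$ otherwise. For $\PP{IV}$ and $\PP{V}$ let $\ell_w=1$. For $\PP{VI}$ let $\ell_w=\prod_i\vt_3(x_i+(wu)_i|\tau)$. Then
\begin{equation}\label{Psi}
\Psi=\exp\Bigl(\int^t\bigl(\tfrac12\dot u^2+V_1(u,t')\bigr)dt'\Bigr)\sum_w\ell_w\psi_w
\end{equation}
satisfies the $n$-particle Schr\"odinger equation
\begin{equation}\label{schr}
\p_t\Psi=\bigl(\tfrac12\Delta_x+V_1^\vee(x,t)\bigr)\Psi .
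\end{equation}
\item[3)] At any point $(x_0,t_0)$ off the singular hyperplanes of \eqref{lin}, every holomorphic solution of \eqref{schr} agrees to any prescribed order with a finite linear combination of functions \eqref{Psi}.
\end{itemize}
\end{theorem}

For $n=1$ and $\PP{I}$--$\PP{III}$, statements 1) and 2) are Theorem~\ref{th1}. For $\PP{IV}$--$\PP{VI}$ the parameters of $V_1^\vee$ come from those of $V_0$ by a B\"acklund transformation followed by the shifts of Theorem~\ref{th1}; see Section~\ref{concl}.

Theorem~\ref{th2} concerns classical root systems and the Planck constant $\hbar=1$. In the elliptic case both restrictions can be removed. Let $R$ be a reduced irreducible root system of rank $n$ whose short roots have $|\alpha|^2=2$, let $\alpha^\vee=2\alpha/|\alpha|^2$, and let $k_\alpha$ be Weyl-invariant constants. We consider
\begin{equation}\label{schrk}
\kappa\,\p_t\Psi=\hat H\Psi,\qquad \kappa=1/\hbar,
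\end{equation}
where $\hat H$ is the Calogero--Moser operator or the Inozemtsev operator:
\begin{align}
\hat H&=\tfrac12\Delta-\sum_{\alpha>0}\tfrac{2}{|\alpha|^2}k_\alpha(k_\alpha-1)\,\wp((\alpha^\vee,x)),\label{CM}\\
\hat H&=\tfrac12\Delta-\tfrac12\sum_{i,r}k_r(k_r-1)\wp(x_i+\omega_r)-k(k-1)\sum_{i<j,\,\pm}\wp(x_i\pm x_j).\label{Ino}
\end{align}

\begin{theorem}\label{th3}
Let $\kappa=m'/m$ be a positive rational number in lowest terms, and let the couplings be arbitrary. For \eqref{CM} put
\[
V(u,t)=-\sum_{\alpha>0}\tfrac2{|\alpha|^2}k_\alpha^2\,\wp(m_\alpha(\alpha,u)),
\]
where $m_\alpha$ is the denominator of $\kappa|\alpha|^2/2$. For \eqref{Ino} let $V(u,t)=V_0(mu,t)$ be the $\PP{VI}$ potential with $g=k$ and with $g_r$ given by \eqref{gr}.
\begin{itemize}
\item[1)] The system $\ddot u=-\nabla V$ is the compatibility condition of an explicit linear problem \eqref{lin} of finite size.
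\item[2)] There are finitely many row vectors $\ell^\nu$ of theta functions and a matrix $B(u,t)$ such that $\Psi=\sum_\nu\gamma_\nu(t)\,\ell^\nu\psi$ solves \eqref{schrk} whenever the row $\gamma$ solves $\kappa\dot\gamma=\gamma\,(\frac12\dot u^2+V-B)$. For simply laced $R$ and $\kappa=1$ the matrix $B$ is scalar, and $\Psi$ is given by \eqref{ADE}.
\item[3)] These solutions have property 3) of Theorem~\ref{th2}.
\end{itemize}
\end{theorem}

For fixed $u(t)$ these solutions span a finite-dimensional space that is stable under monodromy and under the lattice symmetries of \eqref{schrk}. Proposition~\ref{conv} shows that for irrational $\kappa$ and generic couplings there is no such space of solutions of moderate growth.

Let us compare with earlier work. For one particle, Rumanov \cite{Rum} found Lax pairs for a quantum $\PP{II}$ equation at positive integer $\kappa$, and the conformal field theory approach to special central charges is developed in \cite{ILT,BGS26}. For many particles, explicit and integral solutions are known when the parameters satisfy special relations \cite{LT,AL,MB}. Elliptic Knizhnik--Zamolodchikov equations give solutions of spin versions of \eqref{schrk}, with $\kappa$ determined by the couplings; see \cite{MMZ} and the references there. Cherednik \cite{Ch} related the elliptic many-body problem to the double affine Knizhnik--Zamolodchikov equation. We know of no earlier construction of the quantum $n$-particle wave functions from general classical trajectories at arbitrary coupling.

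Several of our tools are known. At $\kappa=1$ the elliptic matrices $\bU_i$ are classical limits of the Dunkl operators of Buchstaber, Felder and Veselov \cite{BFV} and of their $BC_n$ version. Chalykh \cite{Cha} derived Lax pairs from these operators, and for $n=1$ one gets a pair of the type found by Zotov \cite{Zo}. The use of a heat equation to make a Lax pair isomonodromic comes from \cite{LO,T99}. Related flat connections in $n$ variables appear in \cite{EGO}. The sum \eqref{Psi} is modelled on the Matsuo--Cherednik map \cite{Mat,Ch}. The main additional ingredients are the theta-function weights in that sum and the matrices for $\PP{I}$--$\PP{V}$.

Section~\ref{gen} reduces the theorems to functional identities. Sections~\ref{s123}--\ref{s6} verify them for $\PP{I}$--$\PP{VI}$, and Section~\ref{srat} proves Theorem~\ref{th3}. The facts about elliptic functions that we use are collected in the Appendix.

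\section{The general scheme}\label{gen}

\subsection{The linear problem}

We write $(x,y)=\sum x_iy_i$ and $\p_\alpha=\sum\alpha_i\p_{x_i}$. All statements are local, away from poles. Let $W$ be a Weyl group and $G$ a finite group with a homomorphism $w\mapsto\bar w$ to $W$. Take a finite family of roots $\alpha$, each with an involution $s_\alpha\in G$ that maps to the reflection in $\alpha$. In Sections~\ref{s123}--\ref{s6}, $G=W$ is the group of signed permutations, and the family consists of the short roots $e_i$ and the long roots $e_i\pm e_j$, $i<j$.

Suppose that functions $f_\alpha^w(a,b,t)$ are given. They are evaluated at
\[
a=(\alpha,x),\qquad b=(\alpha,v),\qquad v=\bar wu .
\]
Define $\bU_i=\mathbf P_i+\bF_i$ and $\bV$ by
\begin{equation}\label{UV}
(\mathbf P_i\psi)_w=(\bar w\dot u)_i\psi_w,\quad
(\bF_i\psi)_w=\sum_\alpha\alpha_if^w_\alpha\psi_{s_\alpha w},\quad
(\bV\psi)_w=-\sum_\alpha\tfrac{|\alpha|^2}2\,\p_bf^w_\alpha\,\psi_{s_\alpha w}.
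\end{equation}
We require, for some scalar functions $V$ and $V^\vee$,
\begin{gather}
\p_tf_\alpha^w=-\tfrac{|\alpha|^2}{2}\,\p_a\p_bf_\alpha^w,\label{heat}\\
[\bF_i,\bF_j]=0,\qquad \tfrac12\sum_i\bF_i^2=V(u,t)-V^\vee(x,t).\label{FF}
\end{gather}

\begin{prop}\label{p1}
Under \eqref{heat} and \eqref{FF}, the system \eqref{lin} is compatible if and only if $\ddot u=-\nabla V(u,t)$.
\end{prop}

\begin{proof}
The contribution of a root $\alpha$ to $\p_{x_j}\bF_i$, and to $[\mathbf P_j,\bF_i]$, depends on $i,j$ only through $\alpha_i\alpha_j$. So the equations in $x$ are compatible with each other. It remains to compute $\frac d{dt}\bU_i-\p_{x_i}\bV+[\bU_i,\bV]$. By \eqref{heat}, the explicit $t$-derivative of $\bF_i$ cancels against $\p_{x_i}\bV$. The derivative of $\bF_i$ through $u$ has entries $\alpha_i(\alpha,\bar w\dot u)\p_bf_\alpha^w$ and cancels $[\mathbf P_i,\bV]$. What is left is $\dot{\mathbf P}_i+[\bF_i,\bV]$.

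Fix a row $w$ and regard $\Pi_{\alpha\beta}=f_\alpha^wf_\beta^{s_\alpha w}$ as a function of $v$. The linear map $\Lambda\xi=(\alpha,\beta)\xi+(\alpha,\xi)\beta-(\beta,\xi)\alpha$ sends $\alpha$ to $|\alpha|^2\beta$ and $\bar s_\alpha\beta$ to $-|\beta|^2\alpha$. Therefore
\[
\Lambda\nabla_v\Pi_{\alpha\beta}=|\alpha|^2\beta\,\p_bf_\alpha^w\,f_\beta^{s_\alpha w}-|\beta|^2\alpha\,f_\alpha^w\,\p_bf_\beta^{s_\alpha w}.
\]
Summation over the pairs with $s_\beta s_\alpha w=w'$ gives
\[
2[\bF_i,\bV]_{ww'}=\p_{v_i}\Bigl(\sum_j\bF_j^2\Bigr)_{ww'}+\sum_j\p_{v_j}[\bF_j,\bF_i]_{ww'}=2\delta_{ww'}(\bar w\nabla V)_i .
\]
So the remaining expression is diagonal, with entries $(\bar w(\ddot u+\nabla V))_i$.
\end{proof}

\subsection{Reduction to rank two}\label{chains}

Put $f^w_{-\alpha}=-f^w_\alpha$ as functions of $x,v$. Let $\alpha_0,\alpha_1$ be non-proportional roots, with signs chosen so that their angle is $\pi/d$, $d\in\{2,3,4,6\}$. They generate a \emph{chain} $\alpha_{j+1}=-s_{\alpha_j}\alpha_{j-1}$, and $\alpha_{j+d}=-\alpha_j$. The ordered pairs of non-proportional roots, taken up to signs, split into chains. Along a chain, $(\alpha_j,\alpha_{j+1})$, $\alpha_j\wedge\alpha_{j+1}$ and $s_{\alpha_{j+1}}s_{\alpha_j}$ are constant. Hence, if
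\begin{equation}\label{chain}
\sum_{j=0}^{d-1}f^w_{\alpha_j}\,f_{\alpha_{j+1}}^{s_{\alpha_j}w}=0
\end{equation}
for all chains and all $w$, then $[\bF_i,\bF_j]=0$ and only proportional roots contribute to $\sum\bF_i^2$. In Sections~\ref{s123}--\ref{s6}, condition \eqref{FF} then becomes
\begin{equation}\label{unit}
\sum_\alpha\tfrac{|\alpha|^2}2f_\alpha^wf_\alpha^{s_\alpha w}=V_0(u,t)-V_0^\vee(x,t).
\end{equation}
In all our examples $f_\alpha^{s_\beta w}=f_\alpha^w$ for $\beta\perp\alpha$, which is \eqref{chain} for $d=2$.

\subsection{The Schr\"odinger equation}

Let $\ell$ be a row vector with entries $\ell_w=\Theta_w(x+\bar wu/\kappa,t)$, where $\kappa\p_t\Theta_w=\frac12\Delta\Theta_w$. Put
\[
\cD\ell=\kappa\,\ell\bV-\sum_i(\p_{x_i}\ell)\bF_i-\tfrac12\,\ell\sum_i\p_{x_i}\bF_i .
\]
In components,
\begin{equation}\label{D}
(\cD\ell)_w=-\sum_\alpha\Bigl[\tfrac{|\alpha|^2}2\,\ell_{s_\alpha w}\,(\p_a+\kappa\p_b)f_\alpha^{s_\alpha w}+f_\alpha^{s_\alpha w}\,\p_\alpha\ell_{s_\alpha w}\Bigr].
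\end{equation}

\begin{prop}\label{p2}
Let $\psi$ solve \eqref{lin}, let \eqref{FF} hold, and put $H=\frac12\dot u^2+V(u,t)$. Suppose that finitely many rows $\ell^\nu$ of the above form satisfy
\begin{equation}\label{close}
\cD\ell^\nu=A(x,t)\,\ell^\nu+\sum_{\nu'}B_{\nu\nu'}(u,t)\,\ell^{\nu'} .
\end{equation}
If $\kappa\dot\gamma=\gamma(H-B)$, then $\Psi=\sum\gamma_\nu\ell^\nu\psi$ solves $\kappa\p_t\Psi=(\frac12\Delta+V^\vee+A)\Psi$. If also \eqref{heat} holds and some $\ell^\nu$ is nonzero, these solutions have property 3) of Theorem~\ref{th2}.
\end{prop}

\begin{proof}
We have $\sum_i(\mathbf P_i\bF_i+\bF_i\mathbf P_i)=0$, because $s_\alpha$ changes the sign of $(\alpha,\bar w\dot u)$. Hence $\Delta\psi=(2H-2V^\vee+\sum\p_{x_i}\bF_i)\psi$. Also $\kappa\frac d{dt}\ell=\frac12\Delta\ell+\sum(\p_{x_i}\ell)\mathbf P_i$. Together these give
\[
(\kappa\p_t-\tfrac12\Delta-V^\vee)(\ell\psi)=(\cD\ell-H\ell)\psi,
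\]
which proves the first claim.

For the second, choose $\nu$, $w$ and a regular point $u(t_0)$ with $\ell^\nu_w(x_0,t_0)\ne0$. Let $\gamma(t_0)$ and $\psi(x_0,t_0)$ be the unit vectors with these indices, and leave $p=\bar w\dot u(t_0)$ free. By \eqref{lin}, for each multi-index $I$ the derivative $\p_x^I\Psi(x_0,t_0)$ is a polynomial in $p$, equal to $\ell^\nu_wp^I$ plus terms of lower degree. These polynomials are linearly independent. So, as $p$ varies, the $x$-jets of $\Psi$ of any given order span the space of all such jets. By the Schr\"odinger equation, the $x$-jet of order $2M$ of a solution determines its full jet of order $M$.
\end{proof}

To prove Theorem~\ref{th2} it is therefore enough to find $f_\alpha^w$ satisfying \eqref{heat}, \eqref{chain}, \eqref{unit} and, with $\kappa=1$,
\begin{equation}\label{eig}
\cD\ell=\bigl[(V_1^\vee-V_0^\vee)(x,t)-(V_1-V_0)(u,t)\bigr]\ell .
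\end{equation}

\section{Painlev\'e I, II and III}\label{s123}

\subsection{The linear problem}

Put $S(z)=z$, $\rho=1$ for $\PP{I}$ and $\PP{II}$, and $S(z)=\sinh z$, $\rho=e^{t/2}$ for $\PP{III}$. Let $C=S'/S$, $Y=-2\Omega_0$, and
\[
Y[z_1,\dots,z_M]=\sum_i\frac{Y(z_i)}{\prod_{j\neq i}S(z_i-z_j)} .
\]
For the three potentials,
\[
Y[z_1,z_2,z_3,z_4]=-\rho^2\,h(z_1+z_2+z_3+z_4),
\]
where $h(z)=-1$, $h(z)=-z$ and $h(z)=16e^t(c_3e^z-c_4e^{-z})$ respectively. In the first two cases this is an ordinary divided difference. In the third, the expression for $Y=e^{2jz}$ equals $8e^{z_1+\dots+z_4}$ times the ordinary divided difference of $Z^{j+1}$ at the points $Z_i=e^{2z_i}$. Both $y=S$ and $y=h$ obey the addition formula
\begin{equation}\label{add}
\frac{y(z+a)}{S(a)}-C(a)\,y(z)=y'(z).
\end{equation}

Let $\mathbf 1=(1,\dots,1)$, $\varepsilon=w\mathbf 1$ and $q_i=\varepsilon_iv_i$. Thus $q$ is a permutation of $u$. For short roots put
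\[
f_{e_i}^w=\rho\,S(x_i-q_i)\ \text{ if }\varepsilon_i=1,\qquad f_{e_i}^w=\rho^{-1}Y[x_i,q_i]\ \text{ if }\varepsilon_i=-1 .
\]
For a long root put $f^w_\alpha=g\phi^{\xi\eta}(a,b)$, where $\xi=\frac12(\alpha,\mathbf 1)$ and $\eta=\frac12(\alpha,\varepsilon)$ lie in $\{0,\pm1\}$, and
\begin{equation}\label{phis}
\begin{gathered}
\phi^{00}=C(a)-C(b),\qquad\phi^{0\pm}=\frac1{S(a)},\qquad\phi^{\pm0}=-\frac1{S(b)},\\
\phi^{++}=\phi^{--}=0,\qquad\phi^{+-}=h(a-b),\qquad\phi^{-+}=-h(b-a).
\end{gathered}
\end{equation}

\subsection{Compatibility}

\paragraph{The heat equation.} Condition \eqref{heat} is clear for \eqref{phis} and for $\rho S$. For the remaining function it reads $(2\p_t-\p_x\p_q)(\rho^{-1}Y[x,q])=0$. For $\PP{I}$ and $\PP{II}$, $Y[x,q]$ is $x^2+xq+q^2+\frac t2$ and $(x+q)(x^2+q^2+t)-2c$. For $\PP{III}$, $\rho^{-1}Y[x,q]$ is a combination of $e^{t/2\pm(x+q)}$, $e^{3t/2\pm(3x+q)}$ and $e^{3t/2\pm(x+3q)}$. All of these are solutions.

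\paragraph{Chains with $d=3$.} Write the chain as $\beta_3,-\beta_2,\beta_1$, so that $\beta_1+\beta_2+\beta_3=0$. Let $a_j,b_j,\xi_j,\eta_j$ belong to $\beta_j$. Then \eqref{chain} says
\begin{equation}\label{A2}
\phi(a_3,b_3)\phi(a_2,-b_1)+\phi(a_2,b_2)\phi(a_1,-b_3)+\phi(a_1,b_1)\phi(a_3,-b_2)=0,
\end{equation}
where $\phi(a_i,\pm b_j)$ carries the superscripts $\xi_i,\pm\eta_j$. Each of the triples $\xi,\eta$ is either zero or a permutation of $(0,1,-1)$.

If $\xi=\eta=0$, the left side is $\sum_{i<j}\bigl(C(a_i)C(a_j)-C(b_i)C(b_j)\bigr)$. It vanishes because $\sum_{i<j}C(a_i)C(a_j)$ is constant when $\sum a_i=0$. If exactly one triple is zero, a cyclic shift makes the first entry of the other zero. The left side is then
\[
\frac{C(a_1)+C(a_2)}{S(a_3)}+\frac1{S(a_1)S(a_2)}\qquad\text{or}\qquad-\frac{C(b_1)+C(b_3)}{S(b_2)}-\frac1{S(b_1)S(b_3)},
\]
and both vanish. Otherwise a cyclic shift and a common change of sign give $\xi=(0,1,-1)$. For $\eta=(0,1,-1)$ and $\eta=(-1,1,0)$ all three terms are zero. For $\eta_2=0$ the first term is zero and the other two cancel. For $\eta=(0,-1,1)$ and $\eta=(1,-1,0)$ we get respectively
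\begin{align*}
&-\frac{h(z-b_1)}{S(b_1)}+\frac{h(z-a_1)}{S(a_1)}-\bigl(C(a_1)-C(b_1)\bigr)h(z),&&z=-a_3-b_2,\\
&-\frac{h(z-b_3)}{S(b_3)}+\bigl(C(a_1)+C(b_3)\bigr)h(z)-\frac{h(z+a_1)}{S(a_1)},&&z=a_2-b_2 .
\end{align*}
Both vanish by \eqref{add}.

\paragraph{Chains with $d=4$.} After renumbering, the chain is $e_1-e_2$, $e_1$, $e_1+e_2$, $e_2$. Put $X=x_1-x_2$, $Z=q_1-q_2$ and $S_{ij}=S(x_i-q_j)$. For $(\varepsilon_1,\varepsilon_2)=(1,1)$ and $(1,-1)$, condition \eqref{chain} reads
\begin{gather}
\bigl(C(X)-C(Z)\bigr)S_{12}+\frac{S_{11}}{S(Z)}-\frac{S_{22}}{S(X)}=0,\label{B2a}\\
\frac{Y[x_1,q_2]}{S(X)}-S_{11}Y[x_1,x_2,q_1,q_2]-\frac{Y[x_2,q_1]}{S(Z)}-\bigl(C(X)-C(Z)\bigr)Y[x_2,q_2]=0.\label{B2b}
\end{gather}
For $\varepsilon_1=-1$ it gives the same two identities with $x_1\leftrightarrow x_2$. Identity \eqref{B2a} is the difference of the cases $a=-X$ and $a=-Z$ of \eqref{add}, with $y=S$ and $z=x_1-q_2$. In \eqref{B2b} the coefficients of $Y(x_1)$ and $Y(q_1)$ cancel directly. The coefficient of $Y(q_2)$ vanishes by \eqref{B2a}, and that of $Y(x_2)$ by \eqref{B2a} with the indices $1,2$ exchanged.

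\paragraph{The potential.} The root $e_i$ contributes $\frac12(Y(x_i)-Y(q_i))$ to \eqref{unit}. For every choice of $\varepsilon_i,\varepsilon_j$, the two roots $e_i\pm e_j$ together contribute $g^2\bigl(S(x_i-x_j)^{-2}-S(q_i-q_j)^{-2}\bigr)$. This proves \eqref{unit}.

\subsection{Classical-quantum correspondence}

Only terms with $s_\alpha w\in S_n$ occur in \eqref{D}, and for them $\varepsilon=\mathbf 1$. The root $e_i$ gives zero because $(\p_a+\p_b)S(a-b)=0$. The root $e_i+e_j$ gives zero because $\phi^{++}=0$. The roots $e_i-e_j$ occur exactly when $w\in S_n$, and each gives $g\bigl(S(a)^{-2}-S(b)^{-2}\bigr)$. This is \eqref{eig}.

\section{Painlev\'e IV and V}

\subsection{The linear problem}

Let $S(z)=z$ for $\PP{IV}$, $S(z)=\sinh z$ for $\PP{V}$, and $C=S'/S$. For long roots put $f^w_\alpha=g(C(a)-C(b))$. For short roots put $f^w_{e_i}=f(x_i,v_i)$, where
\begin{align*}
\PP{IV}:\quad f(x,v)&=\frac{g_0^\vee}x-\frac{g_0}v+t(x-v)+\frac12(x^3-v^3)-(x^2v-xv^2),\\
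\PP{V}:\quad f(x,v)&=g_0^\vee\coth x+g_1^\vee\tanh x-g_0\coth v-g_1\tanh v+ce^{2t}\sinh(2x-2v).
\end{align*}

\subsection{Compatibility}

Condition \eqref{heat} is immediate. For $d=3$, \eqref{chain} is the case $\xi=\eta=0$ of \eqref{A2}. For $d=4$ it is the linear equation $L(f)=0$, where
\begin{align*}
L(f)={}&C(x_1-x_2)\bigl[f(x_1,v_2)-f(x_2,v_2)\bigr]+C(x_1+x_2)\bigl[f(x_1,v_1)+f(x_2,-v_1)\bigr]\\
&+C(v_1-v_2)\bigl[f(x_1,v_1)-f(x_1,v_2)\bigr]+C(v_1+v_2)\bigl[f(x_2,v_2)-f(x_2,-v_1)\bigr].
\end{align*}
In the rational case $L(1/x)=L(1/v)=0$, $L(x)=L(v)=2$, and
\[
\tfrac12L(x^3-v^3)=L(x^2v-xv^2)=x_1^2+x_2^2-v_1^2-v_2^2 .
\]
In the hyperbolic case $L$ equals $2$ on each of $\coth x$, $\tanh x$, $\coth v$, $\tanh v$, so these terms cancel by \eqref{dual}. For $\sinh(2x-2v)$ put $K_{ij}=\cosh(2x_i-2v_j)$ and $K=\cosh(2x_2+2v_1)$. The four terms of $L$ are then $K_{12}+K_{22}$, $K_{11}+K$, $-K_{11}-K_{12}$ and $-K_{22}-K$. Thus $L(f)=0$ in both cases.

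The product $f(x,v)f(x,-v)$ is the difference of the squares of the even and odd parts of $f$ in $v$. For $\PP{IV}$ it equals
\[
\Bigl(\frac{g_0^\vee}x+tx+\frac{x^3}2+xv^2\Bigr)^2-\Bigl(\frac{g_0}v+tv+\frac{v^3}2+x^2v\Bigr)^2,
\]
and the mixed terms cancel. For $\PP{V}$ the only mixed term is
\[
2ce^{2t}(g_0^\vee+g_1^\vee-g_0-g_1)\cosh2x\cosh2v=0 .
\]
In both cases what remains is $2\Omega_0(v)-2\Omega_0^\vee(x)$. Each long root contributes $g^2(S(a)^{-2}-S(b)^{-2})$ to \eqref{unit}, which therefore holds.

\subsection{Classical-quantum correspondence}

Here $\ell_w=1$. A long root contributes $g(S(a)^{-2}-S(b)^{-2})$ to \eqref{D}. A short root contributes
\[
-\tfrac12(\p_x+\p_v)f=(\Omega_1^\vee-\Omega_0^\vee)(x)-(\Omega_1-\Omega_0)(v),
\]
since $\Omega_1-\Omega_0$ is $\frac{g_0}{2z^2}-\frac{z^2}4$ for $\PP{IV}$ and $\frac{g_0}{2\sinh^2z}-\frac{g_1}{2\cosh^2z}$ for $\PP{V}$. This is \eqref{eig}.

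\section{Painlev\'e VI}\label{s6}

\subsection{The linear problem}

Let $\vf$ be the Kronecker function \eqref{kron}. For long roots put $f^w_\alpha=g\vf(a,b)$. For short roots put $f_{e_i}^w=f(x_i,v_i)$, where
\[
f(x,v)=\sum_{r=0}^3g_r^\vee\vf_r(x,v),\qquad\vf_r(x,v)=e^{2\pi il_rv}\vf(x-\omega_r,2v).
\]
We have $f(-x,-v)=-f(x,v)$. Under $x\to x+1$ and $x\to x+\tau$, $f$ is multiplied by $1$ and $e^{4\pi iv}$. Its residue at $x=\omega_r$ is $g_r^\vee e^{2\pi il_rv}$. Each $\vf_r$ has residue $-\frac12$ at $v=0$, and
\begin{equation}\label{half}
\vf_r(x,v+\omega_{r'})=\chi_{rr'}e^{2\pi il_{r'}x}\vf_r(x,v).
\end{equation}
Comparing multipliers and residues in $v$, we find
\begin{equation}\label{sym}
f(x,v)=-f^\vee(v,x).
\end{equation}

\subsection{Compatibility}

Condition \eqref{heat} follows from \eqref{kron2} and $\p_t\omega_r=\pi il_r$. Condition \eqref{chain} is the identity behind the commutativity of elliptic Dunkl operators \cite{BFV}. We prove it in a form that also serves Section~\ref{srat}.

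\begin{lemma}\label{ell}
For a root system of rank two let $f_\alpha(x,v)=F_\alpha((\alpha^\vee,x),(\alpha,v))$. Here $F_\alpha$ is meromorphic, odd, and depends only on the Weyl orbit of $\alpha$. Suppose that
\[
f_\alpha(x+\lambda+\tau\mu,v)=e^{2\pi i(\mu,v-s_\alpha v)}f_\alpha(x,v)
\]
for $\lambda,\mu$ in the root lattice. Suppose also that the only singularities of $F_\alpha(a,b)$ in $a$ are simple poles at points $j+l\tau$, $j,l\in\ZZ$, with residues ${\rm const}\cdot e^{2\pi ilb}$. Then $\sum_{j=0}^{d-1}f_{\alpha_j}(x,v)f_{\alpha_{j+1}}(x,s_{\alpha_j}v)=0$ for every chain.
\end{lemma}

\begin{proof}
Write $s_j=s_{\alpha_j}$. The terms depend only on $j$ modulo $d$. On a line $(\alpha_j^\vee,x)\in\ZZ+l\tau$ only the terms $j-1$ and $j$ have poles. On that line
\[
f_{\alpha_{j+1}}(x,s_jv)=-f_{\alpha_{j-1}}(s_jx,v)=-e^{-2\pi il(\alpha_j,v-s_{j-1}v)}f_{\alpha_{j-1}}(x,v).
\]
The residues of $f_{\alpha_j}$ in the two terms carry the factors $e^{2\pi il(\alpha_j,s_{j-1}v)}$ and $e^{2\pi il(\alpha_j,v)}$, so the poles cancel. The sum is thus entire in $x$, periodic, and has the multipliers $e^{2\pi i(\mu,v-s_1s_0v)}$. For generic $v$ it vanishes by fact (L) of the Appendix.
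\end{proof}

Next we show that
\begin{equation}\label{ff}
f(x,v)f(x,-v)=\sum_r(g_r^\vee)^2\wp(x+\omega_r)-\sum_rg_r^2\,\wp(v+\omega_r).
\end{equation}
Both sides are even and elliptic in each variable. By the residues above and \eqref{sym} they have the same poles, so they differ by a constant. Average over the four shifts $v\to v+\omega_{r'}$. By \eqref{half}, \eqref{kron2}, $\sum_r\wp(v+\omega_r)=4\wp(2v)$ and $\sum g_r^2=\sum(g_r^\vee)^2$, both averages equal $\sum(g_r^\vee)^2(\wp(x+\omega_r)-\wp(2v))$. So the constant is zero. Now \eqref{ff} and \eqref{kron2} give \eqref{unit}.

\subsection{Classical-quantum correspondence}

We have $\ell_w=\Theta(x+wu)$, where $\Theta(z)=\prod\vt_3(z_i)$ is $W$-invariant and satisfies $2\p_t\Theta=\Delta\Theta$. For a long root $\alpha$, $\Theta(z)$ is a combination of $\vt_2((\alpha,z)|2\tau)$ and $\vt_3((\alpha,z)|2\tau)$ with coefficients that are constant along $\alpha$. By \eqref{theta}, this root contributes $g(\wp(a)-\wp(b))\ell_w$ to \eqref{D}.

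For short roots put $E=\Omega_1-\Omega_0=\frac12\sum\iota_rg_r\wp(z+\omega_r)$. We need the identity
\begin{equation}\label{short}
N(x,v):=-\tfrac12(\p_x+\p_v)\bigl[f(x,v)\vt_3(x+v)\bigr]=\bigl(E^\vee(x)-E(v)\bigr)\vt_3(x-v).
\end{equation}
The bracket has the same multipliers as $\vt_3(x-v)$. They depend only on $x-v$, so $N$ has them too. Put $\zeta=x-\omega_r$. Up to terms regular at $\zeta=0$,
\[
N=\frac{g_r^\vee}{2\zeta^2}\,e^{2\pi il_r(v-\zeta)}\,\vt_3(x+v-2\zeta)=\frac{\iota_rg_r^\vee}{2\zeta^2}\,\vt_3(x-v),
\]
where we used $x+v-2\zeta=v-x+2\omega_r$. The poles in $v$ follow from \eqref{sym}. Thus the difference of the two sides of \eqref{short} is entire, with the multipliers of $\vt_3(x-v)$. It is therefore a constant multiple of $\vt_3(x-v)$.

Now set $v=x$. The function $f(x,x)\vt_3(2x)$ is elliptic, with at most simple poles at the points $\omega_r$. Its derivative $-2N(x,x)$ is a linear combination of the $\wp(x+\omega_r)$ with no constant term. The same is true of the right side of \eqref{short}. Hence the constant is zero. This proves \eqref{eig} and completes the proof of Theorem~\ref{th2}.

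\section{Root systems and rational Planck constants}\label{srat}

\subsection{The linear problem}

For \eqref{Ino} we take $R=\{\pm e_i,\pm e_i\pm e_j\}$ and call the roots $\pm e_i$ \emph{special}. For \eqref{CM} no root is special. In both cases the root lattice $Q$ is integral. Put
\[
Q_0=\{\lambda\in Q:\ \kappa(\lambda,Q)\subset\ZZ\},\qquad G=(W\ltimes Q)/Q_0,\qquad y=-u/\kappa,\qquad\kappa_\alpha=\kappa|\alpha|^2/2 .
\]
An affine root $\ha=(\alpha,j)$ is the function $\ha(x)=(\alpha^\vee,x)-j$. Its reflection is $s_{\ha}x=x-\ha(x)\alpha$. As the family of Section~\ref{gen} we take all $(\alpha,j)$ with $\alpha>0$ and $j$ modulo $2m$.

Let $\vf^{(M)}(a,b)=M^{-1}\vf(a/M,b\,|\,\tau/M)$. This function satisfies the heat equation in \eqref{kron2}. It has period $1$ in $b$ and period $M$ in $a$, and is multiplied by $e^{2\pi ib}$ under $a\to a+\tau$. Its poles in $a$ lie at $M\ZZ+\tau\ZZ$, with residue $1$ at $a=0$. Write $k_{[j,l]}=k_r$ when $\frac12(j+l\tau)\equiv\omega_r$, and similarly for $g_r$. Put $g_\alpha=2k_\alpha/|\alpha|^2$, $c_{je}=k_{[j,0]}+(-1)^ek_{[j,1]}$, and
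\[
F_{\alpha,j}(a,b)=\begin{cases}g_\alpha\,\vf^{(2m)}(a,b),&\alpha\text{ not special},\\[2pt]
\sum_{e=0,1}c_{je}\,\vf^{(2m)}(a,b+\frac e2),&\alpha\text{ special}.\end{cases}
\]
The residue at $a=l\tau$ is $\Gamma e^{2\pi ilb}$, where $\Gamma=g_\alpha$ or $\Gamma=2k_{[j,l]}$ respectively. Finally, set
\begin{equation}\label{faff}
f^w_{\ha}=F_{\alpha,j}\bigl(\ha(x),-\kappa_\alpha\ha(wy)\bigr).
\end{equation}
The second argument is $(\alpha,\bar wu)$ plus a constant. Modulo $1$, this constant depends only on $j$ modulo $2m$ and on the class of $w$ in $G$. So \eqref{faff} is well defined and satisfies \eqref{heat}.

\subsection{Compatibility}

Section~\ref{chains} applies with chains of affine roots. All members of a chain vanish at a common point $z_0$. If $d=4$, the special members have the same parity of $j$, because they are conjugate. So for $d\geq3$, \eqref{chain} is Lemma~\ref{ell} with modulus $\tau/2m$, in the variables $(x-z_0)/2m$ and $-\kappa(wy-z_0)$.

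It follows that $[\bF_i,\bF_j]=0$ and $\sum\bF_i^2=\sum_{\alpha>0}|\alpha|^2K_\alpha^2$, where $(K_\alpha\psi)_w=\sum_jf^w_{(\alpha,j)}\psi_{s_{(\alpha,j)}w}$. Fix $\alpha$ and $w$. In this subsection write $F_j=F_{\alpha,j}$, $a=(\alpha^\vee,x)$, $b=-\kappa_\alpha(\alpha^\vee,wy)$ and $b_j=b+\kappa_\alpha j$. Then $K_\alpha^2$ is a sum over $d$ modulo $2m$ of translations of $w$ by $d\alpha$, with coefficients
\[
T_d=\sum_jF_j(a-j,b_j)\,F_{j+d}(a-j-d,\kappa_\alpha d-b_j).
\]
For $d\not\equiv0$ the residue of $T_d$ at $a=j+l\tau$ is
\[
\Gamma e^{2\pi ilb_j}F_{j+d}(l\tau-d,\kappa_\alpha d-b_j)+\Gamma e^{2\pi il(2\kappa_\alpha d-b_j)}F_{j-d}(l\tau+d,b_j-\kappa_\alpha d).
\]
This is zero, since $F_{j+d}=F_{j-d}$ is odd and $F(a+2\tau,b)=e^{4\pi ib}F(a,b)$. So $T_d$ is entire in $a$.

\paragraph{Non-special roots.} The element $s_{(\alpha,j)}\in G$ and the class of $b_j$ modulo $1$ depend only on $j$ modulo $m_\alpha$. Comparing poles gives $\sum_{i=1}^{2m/m_\alpha}\vf^{(2m)}(a-im_\alpha,b)=\vf^{(m_\alpha)}(a,b)$. So in $K_\alpha$ and in $T_d$ we may replace $2m$ by $m_\alpha$. For $d\not\equiv0$ modulo $m_\alpha$, the entire function $T_d$ has the multiplier $e^{2\pi i\kappa_\alpha d}\neq1$, and it vanishes by (L). By \eqref{kron2} and \eqref{dist},
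\begin{equation}\label{K1}
K_\alpha^2=T_0=g_\alpha^2\bigl(\wp(a)-\wp(m_\alpha b)\bigr),\qquad m_\alpha b\equiv m_\alpha(\alpha,\bar wu)\pmod 1 .
\end{equation}

\paragraph{Special roots.} Let $\alpha=e_i$, so that $a=2x_i$. Under $a\to a+2\tau$, $T_d$ is multiplied by $e^{2\pi i\kappa d}$. Hence only $T_0$ and $T_m$ survive, and $T_m$ does not depend on $a$. Since $me_i\in Q_0$, the matrix $K_\alpha^2=T_0+T_m$ is diagonal. Each term of $T_0$ is even about its poles in $a$, and the leading coefficients are $\Gamma^2$. Therefore
\begin{equation}\label{K2}
K_\alpha^2=\sum_rk_r^2\,\wp(x_i+\omega_r)+J(b)
\end{equation}
for some function $J$. To find it, write
\[
K_\alpha^2=\sum_{j=0}^{m-1}\Phi_j(b_j)\Phi_j(-b_j),\qquad\Phi_j(z)=F_j(a-j,z)+F_{j+m}(a-j-m,z+\tfrac{m'}2).
\]
The function $\Phi_j$ has period $1$ and is multiplied by $e^{2\pi i(a-j)/m}$ under $z\to z+\tau/m$. The sum $T_0+T_m$ is invariant under $(a,b)\to(-a,-b)$ and $(a,b)\to(a-2,b+\kappa)$. So $J$ is even, with periods $1/m$ and $\tau/m$. The poles of $\Phi_j$ are simple. Modulo periods they lie at $z=\frac e2+\frac{l\tau}{2m}$, $e,l\in\{0,1\}$, with residues $-\frac1me^{\pi il(a-j)/m}g_{[m'j+me,\,l]}$, where
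\begin{equation}\label{gr}
g_{[m'j+me,\,l]}=\tfrac12\bigl(c_{je}+(-1)^lc_{j+m,\,e+m'}\bigr).
\end{equation}
This formula defines the four constants $g_r$ up to signs, which do not affect $V_0$. Different pairs $(j,e)$ give different poles in $b$. Hence
\begin{equation}\label{K3}
J(b)=-\sum_rg_r^2\,\wp(mb+\omega_r)+{\rm const},\qquad mb\equiv m(\bar wu)_i\pmod 1 .
\end{equation}

Formulas \eqref{K1}, \eqref{K2} and \eqref{K3} give \eqref{FF}. The potential $V$ is that of Theorem~\ref{th3}, up to a function of $t$ that can be absorbed in $B$. The function $V^\vee$ is the potential of $\hat H$ with each $k(k-1)$ replaced by $k^2$. Proposition~\ref{p1} now proves statement 1).

\subsection{Classical-quantum correspondence}

Let $\mathcal T$ be the space of entire $Q_0$-periodic functions with
\[
\Theta(z+\tau\mu)=e_\mu(z)\Theta(z),\qquad e_\mu(z)=e^{-\pi i\kappa\tau(\mu,\mu)-2\pi i\kappa(\mu,z)},\qquad\mu\in Q .
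\]
Since $\kappa>0$, it has the finite basis
\[
\Theta_\nu(z)=\sum_{\mu\in\nu+Q}e^{\pi i\kappa\tau(\mu,\mu)+2\pi i\kappa(\mu,z)},\qquad\nu\in\kappa^{-1}Q_0^*/Q,
\]
where $Q_0^*$ is the dual lattice. These functions satisfy $\kappa\p_t\Theta_\nu=\frac12\Delta\Theta_\nu$. To $\Theta\in\mathcal T$ we attach the row $\ell_w=\Theta(w^{-1}x-y)$, and $\ell^\nu$ is the row attached to $\Theta_\nu$. Define $A$ by $\hat H=\frac12\Delta+V^\vee+A$. We show that $\ell'=\cD\ell-A\ell$ is again attached to an element of $\mathcal T$.

\emph{Covariance.} Formula \eqref{faff} is unchanged when an element of $W\ltimes Q$ is applied to $x$, $\ha$ and $w$ together. Hence $\ell'_w(x)=\ell'_1(w^{-1}x)$. In particular $\ell'_1$ is $Q_0$-periodic.

\emph{Quasi-periodicity.} With $\mathbf D={\rm diag}\,(e^{-2\pi i\kappa(\mu,wy)})$, the shift $x\to x+\tau\mu$ acts by
\begin{equation}\label{shift}
\bF_i\to\mathbf D\bF_i\mathbf D^{-1},\qquad
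\bV\to\mathbf D\Bigl(\bV-2\pi i\sum_j\mu_j\bF_j\Bigr)\mathbf D^{-1},\qquad
\ell\to e_\mu(x)\,\ell\,\mathbf D^{-1}.
\end{equation}
In $\cD\ell$ the extra term from $\bV$ cancels the one from $\nabla e_\mu$. So $\ell'$ transforms like $\ell$.

\emph{Absence of poles.} A singular hyperplane has the form $\zeta:=\ha(x)-l\tau=0$. Put $s=s_{\ha}$ and $\hat b=\kappa_\alpha\ha(wy)$. Then $f^{sw}_{\ha}=\Gamma e^{2\pi il\hat b}/\zeta$ plus regular terms. By \eqref{D}, up to regular terms,
\[
(\cD\ell)_w=\Gamma e^{2\pi il\hat b}\Bigl(\frac{\ell_{sw}}{\zeta^2}-\frac{2\pi il\kappa_\alpha\ell_{sw}+\p_\alpha\ell_{sw}}\zeta\Bigr)=\frac\Gamma{\zeta^2}\,e^{2\pi il(\hat b-\kappa_\alpha\zeta)}\,\ell_{sw}(x-\zeta\alpha).
\]
But $\ell_{sw}(x-\zeta\alpha)=\ell_w(x-l\tau\alpha)=e^{2\pi il(\kappa_\alpha\zeta-\hat b)}\ell_w(x)$. So the singular part is $\Gamma\ell_w/\zeta^2$, which is also the singular part of $A\ell_w$.

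Thus $\ell_1'(z+y)\in\mathcal T$. Expanding it in the basis $\Theta_\nu$ gives \eqref{close}, and Proposition~\ref{p2} proves statements 2) and 3).

Finally, let $R$ be simply laced and $\kappa=1$. Then $G=W$, and \eqref{faff} reduces to $f^w_\alpha=k\vf(a,b)$. Each $\Theta_\nu$ is $W$-invariant, and along any root it is a combination of $\vt_2((\alpha,z)|2\tau)$ and $\vt_3((\alpha,z)|2\tau)$. By \eqref{theta}, $B=-k\sum_{\alpha>0}\wp((\alpha,u))$. So
\begin{equation}\label{ADE}
\Psi=\exp\int^t\Bigl(\tfrac12\dot u^2-k(k-1)\sum_{\alpha>0}\wp((\alpha,u))\Bigr)dt'\cdot\sum_{w\in W}\Theta_\nu(x+wu)\,\psi_w .
\end{equation}
Theorem~\ref{th3} is proved.

\subsection{Necessity of the rationality condition}

Equation \eqref{schrk} has the symmetries $\Psi(x)\to\Psi(x+\lambda)$ and $\Psi(x)\to e_\lambda(x)^{-1}\Psi(x+\tau\lambda)$, $\lambda\in Q$. Let $t$ range over a small disc. A \emph{finite system} is a nonzero finite-dimensional space of solutions, multivalued off the hyperplanes $(\alpha^\vee,x)\in\ZZ+\tau\ZZ$ and of at most power growth near them, that is stable under monodromy and under these symmetries.

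\begin{prop}\label{conv}
A finite system exists for every positive rational $\kappa$. If a finite system exists, then $\kappa$ is a rational linear combination of $1$ and the couplings.
\end{prop}

\begin{proof}
Take the span of the solutions in Theorem~\ref{th3} for one fixed $u(t)$. They have power growth, because the connection \eqref{lin} has simple poles. By covariance and \eqref{shift}, $\psi_{\lambda w}(x+\lambda)$ and $\mathbf D^{-1}\psi(x+\tau\mu)$ again solve \eqref{lin}; here $\lambda w$ is $w$ followed by the translation by $\lambda$. So the span is stable under the symmetries.

Conversely, take a finite system of dimension $M$. An eigenvector of the monodromy around a hyperplane $\zeta=0$ equals $\zeta^\varrho$ times a holomorphic function that does not vanish identically on the hyperplane. The most singular terms of \eqref{schrk} give $\varrho(\varrho-1)=k(k-1)$, where $k$ is the coupling of that hyperplane. So all eigenvalues are $e^{\pm2\pi ik}$. Choose paths from a base point $x_0$ to $x_0+\lambda$ and to $x_0+\tau\lambda$, $\lambda\ne0$. The two symmetries then act on the germs at $x_0$. Their group commutator is $e^{\pm2\pi i\kappa(\lambda,\lambda)}$ times the monodromy along a closed loop. This loop is homologous to an integer combination of small loops around hyperplanes. Taking determinants, we see that $M\kappa(\lambda,\lambda)$ is an integer combination of $1$ and the couplings.
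\end{proof}

\section{Concluding remarks}\label{concl}

Let us compare the parameters in Theorems~\ref{th1} and~\ref{th2}, using the usual root variables $a_j$ with $\sum a_j=1$.

For $\PP{IV}$ put $a_1=g_0$ and $a_2=\frac12-g_0^\vee$. The standard parameters of $V_0$ are $(a_0-a_2,-2a_1^2)$, and those of $V_1^\vee$ are $(a_1-a_0,-2a_2^2+\frac12)$. For $\PP{V}$ with $c=\frac12$ put $(a_0,\dots,a_3)=(\frac12-g_1^\vee,\,g_0,\,\frac12-g_0^\vee,\,g_1)$. The two sets of parameters are
\[
(\tfrac12a_1^2,\,-\tfrac12a_3^2,\,a_0-a_2,\,-\tfrac12)\qquad\text{and}\qquad(\tfrac12a_2^2-\tfrac18,\,-\tfrac12a_0^2+\tfrac18,\,a_1-a_3,\,-\tfrac12).
\]
In both cases this is a rotation of the Dynkin diagram followed by the shift of Theorem~\ref{th1}.

For $\PP{VI}$ the coefficient $\frac12g_r^2$ of $-\wp(z+\omega_r)$ becomes $\frac12\theta_r^2-\frac18$, where $\theta_r=g_r^\vee-\frac12\iota_r$. The map $g\mapsto\theta$ is Okamoto's transformation $g_r\mapsto g_r+\frac12(1-\sum g_{r'})$, combined with sign changes and an integer translation of even sum. All these B\"acklund transformations lift to the matrix Painlev\'e systems \cite{BGS22}, of which \eqref{newton} are reductions \cite{BCR}.

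We have not treated $\hbar\neq1$ for $\PP{I}$--$\PP{V}$, or the degenerate $\PP{V}$ with $\delta=0$, $\gamma\ne0$. Proposition~\ref{conv} also leaves negative rational $\kappa$ undecided.

\section*{Appendix: elliptic functions}
\addcontentsline{toc}{section}{Appendix: elliptic functions}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

The Jacobi theta functions $\vt_j(z)=\vt_j(z|\tau)$ are normalized as in \cite{ZZ}, so that $2\p_t\vt_j=\vt_j''$. The Kronecker function
\begin{equation}\label{kron}
\vf(a,b)=\vf(a,b\,|\,\tau)=-\frac{\vt_1'(0)\,\vt_1(a-b)}{\vt_1(a)\,\vt_1(b)}
\end{equation}
satisfies $\vf(a,b)=-\vf(b,a)=-\vf(-a,-b)$, $\vf(a+1,b)=\vf(a,b)$ and $\vf(a+\tau,b)=e^{2\pi ib}\vf(a,b)$. Its residue at $a=0$ is $1$. We use the standard identities (see \cite[Appendix B]{ZZ})
\begin{equation}\label{kron2}
\vf(a,b)\vf(a,-b)=\wp(a)-\wp(b),\qquad\p_t\vf=-\p_a\p_b\vf .
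\end{equation}
Comparison of poles gives
\begin{equation}\label{dist}
\sum_{j=1}^{M}\wp(z+j/M\,|\,\tau/M)=M^2\wp(Mz\,|\,\tau)+{\rm const}.
\end{equation}
Expansion in a Fourier series gives the following fact.

\medskip\noindent
(L) \emph{An entire $Q$-periodic function that is multiplied by $e^{2\pi i(\mu,\xi)}$ under the shifts by $\tau\mu$, $\mu\in Q$, is zero unless $\xi\in Q^*+\tau Q^*$.}

\medskip
Let $\theta_j(z)=\vt_j(z|2\tau)$. We prove that, for $\theta=\theta_2$ and $\theta=\theta_3$,
\begin{equation}\label{theta}
-(\p_a+\p_b)\bigl[\vf(a,b)\,\theta(a+b)\bigr]=\bigl(\wp(a)-\wp(b)\bigr)\,\theta(a-b).
\end{equation}
Start from the product formula
\[
\vt_1(a)\vt_1(b)=\theta_3(a+b)\theta_2(a-b)-\theta_2(a+b)\theta_3(a-b).
\]
Its $b$-derivative at $b=0$ gives $2(\theta_3'\theta_2-\theta_2'\theta_3)=\vt_1'(0)\vt_1$. The two formulas imply
\[
-(\p_a+\p_b)\frac{\theta(a+b)}{\vt_1(a)\vt_1(b)}=\frac{\vt_1'(0)\,\vt_1(a+b)\,\theta(a-b)}{\vt_1(a)^2\,\vt_1(b)^2}.
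\]
Multiply by $-\vt_1'(0)\vt_1(a-b)$, which commutes with $\p_a+\p_b$. The right side becomes $\vf(a,b)\vf(a,-b)\theta(a-b)$, and \eqref{theta} follows from \eqref{kron2}.

\end{document}
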